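\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\newtheorem{claim}[definition]{Claim}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\PP}{\mathbb{P}}

\title[Unbalanced partition relations on $\omega_2$]{A Bound on the Unbalanced Baumgartner--Hajnal--Todorcevic Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Baumgartner, Hajnal and Todorcevic proved that CH implies $\omega_2\to(\omega_1^{\omega+2}+1,\omega_1+n)^2$ for every finite $n$. We show that the first goal cannot be replaced by an arbitrary ordinal below $\omega_2$: GCH is consistent with $\omega_2\not\to(\omega_1^{\omega+5}\cdot 2,\omega_1+3)^2$. In particular, the exponent $\omega+2$ is optimal up to an additive constant. As a consequence, relative to a huge cardinal, CH does not decide whether $\omega_2\to(\alpha,\omega_1+3)^2$ holds for all $\alpha<\omega_2$.
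\end{abstract}
\maketitle

\section{Introduction and preliminaries}

Recall that $\lambda\to(\alpha,\beta)^2$ means that every graph on $\lambda$ has an independent set of order type $\alpha$ or a clique of order type $\beta$. The relation $\lambda\to(\alpha,(\beta)_k)^2$ is the version with $k+1$ colors, all but the first having goal $\beta$. Sums, products and powers in the goals are ordinal operations.

Under CH, the Erd\H{o}s--Rado theorem \cite{ER} gives $\omega_2\to(\omega_2,\omega_1+1)^2$. Hajnal \cite{Hajnal} showed that GCH implies $\omega_2\not\to(\omega_2,\omega_1+2)^2$, so a longer second goal requires a first goal below $\omega_2$. Baumgartner, Hajnal and Todorcevic \cite[Theorem 4.1]{BHT} proved that for every regular $\kappa$ and all $n,k<\omega$,
\[
(2^{<\kappa})^+\to(\kappa^{\omega+2}+1,(\kappa+n)_k)^2. \tag{$*$}
\]
They left open how far the first goal can be raised. For $\kappa=\omega$, every ordinal below $\kappa^+$ is possible, by the Baumgartner--Hajnal theorem \cite{BH}.

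The same is true for $\kappa=\omega_1$ in the presence of strong ideals. Starting from a huge cardinal, Laver \cite{Laver} obtained a model of CH in which $\omega_2\to(\alpha,\omega_1\cdot2+1)^2$ for all $\alpha<\omega_2$; see also \cite{Kanamori}. Foreman and Hajnal \cite{FH} raised the second goal to $\omega_1^2+1$ using CH and an $\aleph_1$-dense ideal on $\omega_1$. On the negative side, the method of Prikry \cite{Prikry} is known to give the consistency of GCH with $\omega_2\not\to(\omega_1+\omega,\omega_1+\omega)^2$. This puts no restriction on the relations with second goal $\omega_1+n$.

We answer in the negative the question whether the first goal in $(*)$ can be an arbitrary ordinal below $\kappa^+$. The failure occurs already for $\kappa=\omega_1$, $k=1$ and $n=3$.

\begin{theorem}\label{main}
Assume GCH. There is a $\sigma$-closed $\aleph_2$-c.c.\ forcing which preserves GCH and adds a graph on $\omega_2$ such that
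\begin{enumerate}
\item for every triangle $u<v<w$, only countably many $x<u$ are adjacent to all of $u,v,w$;
\item there is no independent set of order type $\omega_1^{\omega+5}+\omega_1^{\omega+4}$.
\end{enumerate}
In particular, the extension satisfies $\omega_2\not\to(\omega_1^{\omega+5}\cdot2,\omega_1+3)^2$.
\end{theorem}

Together with Laver's theorem, this gives the following.

\begin{corollary}
If a huge cardinal is consistent and $3\le n<\omega$, then the statement ``$\omega_2\to(\alpha,\omega_1+n)^2$ for all $\alpha<\omega_2$'' is independent of $\mathrm{ZFC}+\mathrm{CH}$.
\end{corollary}

The simplest instance of the problem, displayed in \cite[\S0]{BHT}, has second goal $\omega_1+2$. Theorem \ref{main} makes no assertion about that goal.

As in \cite{Prikry}, we force with countable conditions that impose obligations on future vertices. A condition \emph{seals} countably many sets of order type $\omega$, and a vertex added below a sealed set tries to acquire a neighbor in it. Requirement (1) makes this impossible in some cases, but each failure is witnessed by one or two other neighbors of the vertex. Inside a long independent set we seal twice, at different heights. This produces a long set of vertices, each adjacent to both ends of an edge of a sparse auxiliary graph. A second kind of obligation rules out such a set. It is based on the Milner--Rado paradox \cite{MR}, applied at many scales in the spirit of Erd\H{o}s, Hajnal and Milner \cite{EHM}.

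The paper is arranged as follows:
\begin{enumerate}
\item Section \ref{sec:forcing} defines the forcing and shows how to amalgamate conditions along a $\Delta$-system;
\item Section \ref{sec:generic} bounds common neighborhoods in the generic graph;
\item Section \ref{sec:sealing} contains the sealing argument;
\item Section \ref{sec:proof} completes the proof of Theorem \ref{main};
\item Section \ref{sec:remarks} lists some questions.
\end{enumerate}

We will need a few standard facts about Todorcevic's walks on ordinals \cite{Walks}. Let $C_{\beta+1}=\{\beta\}$, and for limit $\beta<\omega_2$ fix a club $C_\beta\subseteq\beta$ of order type $\cf(\beta)$. For $x\le\beta$, the \emph{walk from $\beta$ to $x$} is the sequence $\beta=\beta_0>\dots>\beta_\ell=x$ given by $\beta_{i+1}=\min(C_{\beta_i}\setminus x)$. Write $\Tr(x,\beta)=\{\beta_0,\dots,\beta_\ell\}$ and $\rho(x,\beta)=\ell$. The intervals
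\[
I(\beta,\eta)=\{x<\beta:\min(C_\beta\setminus x)=\eta\}\qquad(\eta\in C_\beta)
\]
partition $\beta$.

\begin{lemma}\label{walks}\leavevmode
\begin{enumerate}
\item The set $\{x\le\beta:\rho(x,\beta)\le m\}$ has order type less than $\omega_1^{2m+1}$.
\item If $\delta\le\beta$ and $\cf(\delta)=\omega_1$, there is $\lambda(\delta,\beta)<\delta$ such that whenever $\lambda(\delta,\beta)<x<\delta$, the walk from $\beta$ to $x$ is the walk from $\beta$ to $\delta$ followed by the walk from $\delta$ to $x$.
\item Under CH, for each $\eta<\omega_2$ there are at most $\aleph_1$ functions $\rho(\cdot,\beta)\restriction(\eta+1)$ with $\eta\le\beta<\omega_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by induction on $m$, summing over the intervals $I(\beta,\eta)$. For (2), the sets $C_\gamma\cap\delta$ with $\gamma\in\Tr(\delta,\beta)\setminus\{\delta\}$ are countable, and we let $\lambda(\delta,\beta)$ be the supremum of their union. The function in (3) is determined by the finite sequence of countable sets $\langle C_{\beta_i}\cap\eta:i<\rho(\eta,\beta)\rangle$ along the walk from $\beta$ to $\eta$.
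\end{proof}

All powers of $\omega_1$ are additively indecomposable. Thus a finite union of sets of ordinals of type less than $\omega_1^\xi$ has type less than $\omega_1^\xi$. Throughout,
\[
\theta=\omega_1^{\omega+2},
\]
and ``almost all'' means ``all but finitely many''. An \emph{upper neighbor} of a vertex $x$ is a neighbor larger than $x$.

\section{The forcing}\label{sec:forcing}

Assume GCH in the ground model $V$.

\subsection{Gauges}
The obligations of a vertex towards larger vertices will depend on its position and on its relation to smaller vertices. We first specify the permitted forms of dependence.

\begin{definition}
A \emph{view at $x<\omega_2$} is a triple $s=(x,A,h)$, where $A\subseteq x$ is countable and $h$ is a countable partial function from $x\times x$ to $\omega$. The \emph{basic gauges} are the following functions of $s$, for fixed $\xi,\eta,u<\omega_2$, with value $0$ wherever the expression is undefined:
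\[
\rho(\xi,x),\qquad 1+\rho(x,\xi),\qquad \mathbf 1_A(u),\qquad 1+h(\eta,u).
\]
A \emph{gauge} is a function $s\mapsto B(\langle g_i(s):i<\omega\rangle)$, where the $g_i$ are basic gauges and $B:{}^\omega\omega\to\omega$ is Borel. It is \emph{supported by $b$} if it has such a representation in which all parameters of basic gauges of the last two kinds belong to $b$. An \emph{$\eta$-gauge} is a gauge that vanishes on all views at ordinals above $\eta$.
\end{definition}

Gauges are closed under $\omega$-valued Borel functions of countably many arguments. Truncating a gauge supported by $b$, so that it vanishes above $\eta$, gives an $\eta$-gauge supported by $b\cap\eta$. There are $\aleph_2$ gauges. By CH and Lemma \ref{walks}(3), there are at most $\aleph_1$ many $\eta$-gauges for each $\eta$.

\subsection{Conditions}

\begin{definition}
A \emph{structure} consists of
\begin{enumerate}
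\item a countable set $a\subseteq\omega_2$ and a graph $E$ on $a$;
\item a value $H(\eta,u,v)\in\omega\cup\{\infty\}$ for all $\eta<u<v$ in $a$;
\item an $\eta$-gauge $\tau(\eta,v)$, supported by $a\cap\eta$, for all $\eta<v$ in $a$;
\item a countable family of pairwise almost disjoint subsets of $a$ of order type $\omega$, called \emph{seals}. Each seal $D$ comes with an ordinal $\lambda_D<\min D$ and sets $T_D\subseteq a_D\subseteq a\cap\sup D$, which we regard as part of the seal.
\end{enumerate}
\end{definition}

Adjacency refers to $E$ unless another graph is named. Each $x\in a$ determines a view, consisting of $x$, its neighbors below $x$, and the finite values of $H(\cdot,\cdot,x)$. For a gauge $\varphi$ supported by $a$, we write $\varphi(x)$ for its value on this view. We also put
\[
K(\eta,v,m)=\{u\in a:\eta<u<v\text{ and }H(\eta,u,v)\le m\}.
\]

\begin{definition}
Fix a structure.
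\begin{enumerate}
\item A vertex is \emph{tied} to a seal $D$ if it has infinitely many neighbors in $D$. An \emph{anchor} of $D$ is a vertex $v\ge\sup D$ tied to $D$. Let $Y_D$ be the set of members of $T_D$ tied to $D$.
\item Two vertices are \emph{twins above $\xi$} if they are adjacent and are both anchors of some seal $D$ with $\sup D>\xi$.
\item A pair $u<v$ is \emph{blocked at $x$ by $\eta$}, where $x\le\eta<u$ and $x,\eta\in a$, if
\[
\eta\in\Tr(x,u)\cap\Tr(x,v),\quad \tau(\eta,u)=\tau(\eta,v),\quad H(\eta,u,v)\le\tau(\eta,u)(x).
\]
It is \emph{blocked at $x$} if this holds for some $\eta$.
\item A set $W$ is \emph{$\delta$-light} if $W\cap D$ is finite for every seal $D$ with $\lambda_D<\delta$.
\item A graph $\Gamma$ is \emph{$\delta$-sparse} if for every seal $D$ with $\lambda_D<\delta$, each $u\notin Y_D$ has only finitely many $\Gamma$-neighbors in $D$.
\end{enumerate}
\end{definition}

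Lightness and sparseness are preserved by finite unions and by decreasing $\delta$. Any graph on a $\delta$-light set is $\delta$-sparse.

\begin{definition}
A vertex $x<\min D$ is \emph{excused} from the seal $D$ if one of the following holds:
\begin{enumerate}[label=(X\arabic*)]
\item $x$ has an upper neighbor $u$ such that $\{u,d\}$ is blocked at $x$ for infinitely many $d\in D$;
\item $x$ has an upper neighbor $u$ which is a twin above $x$ of infinitely many $d\in D$;
\item $x$ has two adjacent upper neighbors which are both tied to $D$ and are not both anchors of $D$.
\end{enumerate}
\end{definition}

\begin{definition}
A condition in $\PP$ is a structure together with a countable set of \emph{requests}, such that:
\begin{enumerate}[label=(C\arabic*)]
\item every vertex below $\sup D$ tied to a seal $D$ belongs to $a_D$;
\item the set of neighbors in $a_D$ of any anchor of a seal $D$ is exactly $T_D$;
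\item no member of a seal $D$ is a twin above $\lambda_D$ of an anchor of $D$;
\item each $K(\eta,v,m)$ is $\eta$-light;
\item each request is a triple $(\delta,\varphi,\langle\Gamma_m:m<\omega\rangle)$, where $\delta<\omega_2$, $\varphi$ is a gauge supported by $a$, and each $\Gamma_m$ is a $\delta$-sparse graph on $a$.
\end{enumerate}
Write $a^p$ for the vertex set of $p$. We put $q\le p$ if $a^p\subseteq a^q$, the objects $E,H,\tau$ of $p$ are the restrictions to $a^p$ of those of $q$, every seal or request of $p$ is one of $q$, and the following hold in $q$. Here an object is \emph{old} if it belongs to $p$, and \emph{new} if it belongs to $q$ but not to $p$.
\begin{enumerate}[label=(E\arabic*)]
\item If $\eta<u<v$, with $\eta,v$ old and $u$ new, then $H(\eta,u,v)=\infty$.
\item Each new seal $D$ has finite intersection with $a^p$ and has at most one old anchor. If it has an old anchor, then $a^p\cap\sup D\subseteq a_D$.
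\item Let $\eta$ be new and let $D$ be an old seal with $\lambda_D<\eta$. For $u\in a^q\setminus Y_D$ and $m<\omega$, only finitely many $d\in D$ satisfy $u\in K(\eta,d,m)$.
\item Let $\eta$ be new and let $(\delta,\varphi,\langle\Gamma_m\rangle)$ be an old request with $\eta\le\delta$. There are a gauge $\psi$ and $k<\omega$ such that $\tau(\eta,v)=\psi$ for all old $v>\eta$, and
\[
H(\eta,u,v)\le\psi(s)
\]
whenever $s$ is a view at some $x\le\eta$ with $\rho(x,\eta)\ge k$, and $\{u,v\}\in\Gamma_{\varphi(s)}$ with $\eta<u<v$.
\item If $x$ is new, its old upper neighbors include no triangle and no pair blocked at $x$ by an old $\eta$.
\item If $x$ is new and $D$ is an old seal with $x<\min D$, then $x$ has a neighbor in $D$ or is excused from $D$.
\end{enumerate}
\end{definition}

For objects of $p$, passing to an extension does not change the relations of being tied, being an anchor, or being blocked by a given $\eta$. Nor does it change the sets $Y_D$ or the values of gauges supported by $a^p$. Twins remain twins and excuses persist. By (E2), we have two further facts:
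\begin{itemize}
\item two old vertices which are twins above $\xi$ in $q$ are so in $p$;
\item $\delta$-light subsets of $a^p$ and $\delta$-sparse graphs on $a^p$ remain so in $q$.
\end{itemize}

\begin{lemma}\label{closed}
The relation $\le$ is transitive. The union of a decreasing $\omega$-sequence of conditions is a condition below every term.
\end{lemma}

\begin{proof}
Let $r\le q\le p$. An object of $r$ that is not in $p$ is new in one of the two steps, and the clauses concerning it follow from that step. The only exception is (E3) with $\eta\in a^q\setminus a^p$ and $u\in a^r\setminus a^q$, which follows from (E1) for $r\le q$.

In the union of a decreasing sequence, (E1) shows that $K(\eta,v,m)$ is the same as in any term containing $\eta$ and $v$. Each instance of (C1)--(C5) or (E1)--(E6) can therefore be checked in a single term.
\end{proof}

\subsection{Amalgamation}
For $\gamma<\omega_2$, let $p\restriction\gamma$ be the condition obtained by restricting $E,H,\tau$ to $a^p\cap\gamma$, keeping the seals contained in $\gamma$, and dropping all requests.

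\begin{lemma}\label{glue}
Suppose $p\restriction\gamma=q\restriction\gamma$, and every member of $a^p\setminus\gamma$ is below every member of $a^q\setminus\gamma$. Then $p$ and $q$ have a common extension.
\end{lemma}

\begin{proof}
Let $R=a^p\cap\gamma$, $A=a^p\setminus\gamma$ and $B=a^q\setminus\gamma$. The extension $r$ has vertex set $R\cup A\cup B$ and the seals and requests of $p$ and $q$. The seals contained in $R$ are common to $p$ and $q$. Any other seal of one condition has finite intersection with the vertex set of the other. Hence lightness and sparseness in $p$ or in $q$ carry over to $r$.

\emph{The functions $H$ and $\tau$.}
Put $H(\eta,u,v)=\infty$ if $u\in A$ and $v\in B$. For $\eta\in A$, enumerate the requests of $q$ with first coordinate at least $\eta$ as $(\delta_i,\varphi_i,\langle\Gamma^i_m\rangle)$, indexed by an initial segment of $\omega$. For $u<v$ in $B$, let
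\[
H(\eta,u,v)=\min\{\max(i,m):\{u,v\}\in\Gamma^i_m\},
\]
where $\min\emptyset=\infty$. For every $v\in B$, let $\tau(\eta,v)$ be the $\eta$-gauge whose value on a view $s$ at $x\le\eta$ is
\[
\psi(s)=\max\{\max(i,\varphi_i(s)):i\le\rho(x,\eta)\},
\]
where $\max\emptyset=0$. Then (E1) and (E4) hold over $q$.

For $\eta\in A$ and $m<\omega$, the pairs $u<v$ in $B$ with $H(\eta,u,v)\le m$ lie in a finite union of $\eta$-sparse graphs. This gives (E3) over $q$. It also gives (C4) for $K(\eta,v,m)$ with $v\in B$: for any seal $D$, either $v<\sup D$ and $D\cap v$ is finite, or $v\ge\sup D$ and $v\notin Y_D$. All other sets $K(\eta,v,m)$ are inherited from $p$ or $q$.

\emph{The edges between $A$ and $B$.}
For $x\in A$, call a subset of $B$ \emph{forbidden for $x$} if it is a triangle, a pair of twins above $x$ in $q$, or a pair blocked at $x$. This does not depend on the edges still to be chosen, since the view of $x$ is its view in $p$.

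Enumerate the seals of $q$. Also enumerate, in at most $\omega$ steps, the pairs $(x,D)$ where $x\in A$ and $D\subseteq B$ is a seal. Suppose step $j$ concerns $(x,D)$, and let $U$ be the finite set of vertices in $B$ already joined to $x$. Inductively, $U$ has no subset forbidden for $x$.

If there are infinitely many $d\in D$ such that $U\cup\{d\}$ has no forbidden subset, join $x$ to one such $d$. Choose it different from all vertices chosen earlier, and outside those of the first $j$ seals that differ from $D$. Only finitely many candidates are excluded in this way.

Otherwise add no edge. By the pigeonhole principle, either (X1) or (X2) holds, or there are $u,v\in U$ which form a triangle with infinitely many $d\in D$. In the last case $u$ and $v$ are not both anchors of $D$, since they are not twins above $x$. So (X3) holds. This proves (E5) and (E6) over $q$.

\emph{The remaining clauses.}
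Each vertex of $B$ has received at most one neighbor in $A$. Each vertex of $A$ has received finitely many new neighbors in each seal of $q$. Consequently, a seal of $p$ that is not contained in $R$ has no tied vertex in $B$, and all its anchors lie in $A$. A seal of $q$ that is not contained in $R$ has no tied vertex in $A$, and all its anchors lie in $B$. This gives (C1), (C2), and (E2) over both $p$ and $q$.

It also shows that the twin relations on $a^p$ and on $a^q$ are unchanged. A member of a seal and an anchor of that seal lie together in one of the two conditions containing the seal, so (C3) holds. Clause (C5) was noted at the start. Finally, (E1) and (E3)--(E6) over $p$ are vacuous, because $B$ lies above $a^p$.
\end{proof}

\begin{corollary}\label{cc}
For each $\xi<\omega_2$, the conditions containing $\xi$ are dense. Moreover, $\PP$ is $\aleph_2$-c.c.\ and preserves GCH.
\end{corollary}

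\begin{proof}
If $\xi\notin a^q$, add $\xi$ to $q\restriction\xi$ as an isolated vertex, with $H(\cdot,\cdot,\xi)=\infty$ and $\tau(\cdot,\xi)=0$. Apply Lemma \ref{glue} to this condition and $q$.

Given $\langle p_\xi:\xi<\omega_2\rangle$, Fodor's lemma gives $\gamma$ and a stationary set of $\xi$ of cofinality $\omega_1$ with $a^{p_\xi}\cap\xi\subseteq\gamma$. There are only $\aleph_1$ possibilities for $p_\xi\restriction\gamma$, by CH and the bound on the number of $\eta$-gauges. So two of the conditions satisfy the hypothesis of Lemma \ref{glue}. Since $\PP$ is also $\sigma$-closed and has size $\aleph_2$, it preserves cofinalities and GCH.
\end{proof}

\section{Common neighbors in the generic graph}\label{sec:generic}

Let $G\subseteq\PP$ be generic. Its conditions give a graph $E$ on $\omega_2$, functions $H$ and $\tau$, and a family of seals. We use the terminology of Section \ref{sec:forcing} for these objects. In particular, $\varphi(x)$ is computed in any condition of $G$ containing $x$ and a support of $\varphi$. No countable sequences of ground model objects are added, so $V$ and $V[G]$ have the same views and gauges.

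If $p\in G$ contains a triangle, then (E5) shows that all common neighbors below that triangle belong to $a^p$. This proves Theorem \ref{main}(1).

\begin{lemma}\label{request}
In $V[G]$, let $Z\subseteq\omega_2$ have order type $\theta$, and let $\delta=\sup Z$. Let $\varphi$ be a gauge and let $\Gamma_m$, for $m<\omega$, be countable $\delta$-sparse graphs. For cofinally many $x\in Z$, no edge of $\Gamma_{\varphi(x)}$ consists of two upper neighbors of $x$.
\end{lemma}

\begin{proof}
Take a condition in $G$ containing all vertices of the graphs $\Gamma_m$ and a support of $\varphi$. The graphs are $\delta$-sparse in every extension of this condition, so the request $(\delta,\varphi,\langle\Gamma_m\rangle)$ can be added to any such extension. By density, it belongs to some $p\in G$.

Since $\cf(\delta)=\omega_1$, there are arbitrarily large $\lambda<\delta$ above $a^p\cap\delta$ and above $\lambda(\delta,v)$ for all $v\in a^p\setminus\delta$. Fix one. As $\omega_1^\omega\cdot\omega_1<\theta$, there is $\eta\in C_\delta$ such that
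\[
Z'=\{x\in Z\cap I(\delta,\eta):x>\lambda\}
\]
has order type at least $\omega_1^\omega$. Note that $\eta\notin a^p$. Take $q\le p$ in $G$ containing $\eta$, and let $\psi,k$ be given by (E4). By Lemma \ref{walks}(1), there is $x\in Z'\setminus a^q$ with $\rho(x,\eta)\ge k$.

Suppose $\{u,v\}\in\Gamma_{\varphi(x)}$ and $x<u<v$. Then $u,v\in a^p\setminus\delta$, so both walks to $x$ pass through $\delta$ and then $\eta$. Also $\tau(\eta,u)=\tau(\eta,v)=\psi$ and $H(\eta,u,v)\le\psi(x)$. The pair is therefore blocked at $x$ by $\eta$. By (E5) over $q$, the vertex $x$ is not adjacent to both $u$ and $v$.
\end{proof}

\begin{definition}
For $k\in\{1,2\}$, a set $Z\subseteq\omega_2$ is \emph{$k$-covered} if there are a gauge $\varphi$ and finite sets $F_m\subseteq\omega_2$, for $m<\omega$, such that all but countably many $x\in Z$ have at least $k$ upper neighbors in $F_{\varphi(x)}$.
\end{definition}

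Finite graphs are $\delta$-sparse for every $\delta$, so Lemma \ref{request} gives the following.

\begin{corollary}\label{two}
No set of order type $\theta$ is $2$-covered.
\end{corollary}

\begin{lemma}\label{select}
Suppose $Z$ is not $k$-covered and $\langle\varphi_i:i<\omega\rangle$ is a sequence of gauges. There is $z:\omega\to\omega$ such that for every $j<\omega$ and every finite $F\subseteq\omega_2$, uncountably many $x\in Z$ satisfy $\varphi_i(x)=z(i)$ for all $i<j$ and have fewer than $k$ upper neighbors in $F$.
\end{lemma}

\begin{proof}
For $t\in{}^{<\omega}\omega$, let $Z_t=\{x\in Z:\varphi_i(x)=t(i)\text{ for all }i<|t|\}$. Call $t$ \emph{bad} if there is a finite $F_t$ in which all but countably many members of $Z_t$ have at least $k$ upper neighbors. If the lemma fails, every $z$ has a bad initial segment. For a view $s$, let $\varphi(s)$ be an integer coding the shortest bad initial segment of $\langle\varphi_i(s):i<\omega\rangle$. This is a gauge, and together with the sets $F_t$ it witnesses that $Z$ is $k$-covered.
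\end{proof}

The next lemma will allow us to seal independent sets that have an anchor.

\begin{lemma}\label{guard}
Let $\cf(\varepsilon)=\omega_1$, let $Z\subseteq\varepsilon$ be independent, and let $\varepsilon\le y<\omega_2$. There is $\xi<\varepsilon$ such that no member of $Z$ is a twin of $y$ above $\xi$.
\end{lemma}

\begin{proof}
We may assume that $y$ has a neighbor $x\in Z$. Take $p\in G$ containing $x$ and $y$. Choose $\xi<\varepsilon$ above $x$ and above $\sup D$ for every seal $D$ of $p$ with $\sup D<\varepsilon$.

Suppose $d\in Z$ and $y$ are anchors of a seal $D$ with $\sup D>\xi$. Since $\sup D\le d<\varepsilon$, the seal is not in $p$. By (E2), $x\in a_D$. Applying (C2) first to $y$ and then to $d$, we see that $x\in T_D$ and that $x$ is adjacent to $d$. This contradicts the independence of $Z$.
\end{proof}

\section{Sealing an independent set}\label{sec:sealing}

\begin{definition}
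In $V[G]$, a set $Z$ is \emph{$\delta$-suitable} if one of the following holds:
\begin{enumerate}[label=(\Alph*)]
\item $Z$ is not $1$-covered;
\item $Z$ is not $2$-covered, but is $1$-covered by some $\varphi$ and $\langle F_m\rangle$ such that no $d\in Z$ is a twin above $\delta$ of a vertex $y>d$ in $\bigcup_mF_m$.
\end{enumerate}
\end{definition}

Suitability is preserved by increasing $\delta$.

\begin{proposition}\label{seal}
In $V[G]$, suppose $\delta<\varepsilon<\omega_2$, $\cf(\delta)=\omega_1$, and $Z\subseteq[\delta,\varepsilon)$ is independent and $\delta$-suitable. There are $\lambda<\delta$, a gauge $\psi$, countable $\delta$-light sets $W_m\subseteq[\delta,\varepsilon)$ for $m<\omega$, and a countable $\delta$-sparse graph $\Gamma$ with vertices in $[\delta,\varepsilon)$, such that every $x\in(\lambda,\delta)$ with no neighbor in $Z$ satisfies one of the following:
\begin{enumerate}
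\item $x$ has a neighbor in $W_{\psi(x)}$;
\item $x$ is adjacent to both ends of an edge of $\Gamma$.
\end{enumerate}
\end{proposition}

The proof occupies this section. Work in $V$, and let $p_0$ force the hypothesis for $\delta,\varepsilon$ and a name $\dot Z$. We will find an extension of $p_0$ forcing the conclusion. We may assume that $p_0$ decides whether (A) or (B) holds, and in case (B) decides the witnesses $\varphi,\langle F_m\rangle$. Put $k=1$ in case (A) and $k=2$ in case (B).

\subsection{Choosing the seal}
For a large regular $\chi$, take a countable $M\prec H(\chi)$ containing all these objects, $\PP$ and $\langle C_\beta\rangle$. Choose a decreasing sequence $\langle p_j:j<\omega\rangle$ of conditions from $M$, beginning with $p_0$ and meeting every dense open set in $M$. Let $p$ be its union. By Corollary \ref{cc}, its vertex set is $a=M\cap\omega_2$.

Put $\lambda=\sup(a\cap\delta)<\delta$. By elementarity, $\lambda(\delta,v)<\lambda$ for all $v\in a\setminus\delta$. The supremum of a seal of $p$ belongs to $M$ and has countable cofinality, so it is less than $\lambda$ or greater than $\delta$. Consequently,
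\[
\text{in $p$, ``twins above $\xi$'' means the same for all }\xi\in[\lambda,\delta].\tag{$\dagger$}
\]

List the following gauges as $\langle\varphi_i:i<\omega\rangle$, counting an infinite value as $0$:
\begin{itemize}
\item $\rho(\delta,x)$, and in case (B) also $\varphi(x)$;
\item for each seal $D'$ of $p$, the number of neighbors of $x$ in $D'\cap x$;
\item for each seal $D'$ of $p$, each $\eta\in a$ and each $m<\omega$, the size of $K(\eta,x,m)\cap D'$.
\end{itemize}
Each of them belongs to $M$. Fix also an enumeration of $a$ in type $\omega$.

Temporarily take a generic $G_0$ containing $p$. Then $M[G_0]$ is elementary in $H(\chi)^{V[G_0]}$, and $M[G_0]\cap\omega_2=a$. Apply Lemma \ref{select} to $\dot Z^{G_0}$ to obtain $z$. By elementarity, for each $j$ we can choose $d_j\in\dot Z^{G_0}\cap a$ such that
\begin{itemize}
\item $d_j>\delta$ and $d_j\notin a^{p_j}$;
\item $\varphi_i(d_j)=z(i)$ for all $i<j$;
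\item $d_j$ has fewer than $k$ upper neighbors among the first $j$ members of $a$;
\item in case (B), $d_j$ has an upper neighbor in $F_{\varphi(d_j)}$.
\end{itemize}
Each value occurs only finitely often in this sequence. Let $D$ be the range of a strictly increasing subsequence. In case (B), the value $\varphi(d_j)$ is eventually constant, so we may arrange that a single $y\in\bigcup_mF_m\subseteq a$ is an upper neighbor of every $d\in D$.

By a further diagonal thinning, assume that each of the following statements about $p$ holds either for almost all $d\in D$ or for only finitely many. Here $u,\eta\in a$, $m<\omega$, and $D'$ is a seal of $p$:
\begin{itemize}
\item $u$ is adjacent to $d$;
\item $u$ and $d$ are twins above $\delta$;
\item $d$ is an anchor of $D'$;
\item $\eta\in\Tr(\delta,d)$;
\item $u\in K(\eta,d,m)$ and $\tau(\eta,u)=\tau(\eta,d)$.
\end{itemize}

The countable set $D$ belongs to $V$, and we now return to $V$. It is independent in $p$, it has finite intersection with every $a^{p_j}$, and each $\varphi_i$ is eventually constant on it. Every $d\in D$ is forced into $\dot Z$ by some $p_j$. In case (A), no member of $a\setminus\sup D$ has infinitely many neighbors in $D$. In case (B), the only such member is $y$.

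Let $q$ be obtained from $p$ by adding $D$ as a seal, with
\[
\lambda_D=\lambda,\qquad a_D=a\cap\sup D.
\]
Take $T_D=\emptyset$ in case (A). In case (B), let $T_D$ be the set of neighbors of $y$ in $a_D$.

\begin{claim}
$q$ is a condition, and $q\le p_j$ for every $j$.
\end{claim}

\begin{proof}
The seals of $p$, the sets $K(\eta,v,m)$, and the graphs in requests of $p$ each live on some $a^{p_j}$. Hence almost disjointness, (C4) and (C5) are preserved. Clauses (C1) and (C2) hold for $D$ by definition. Since $D$ has at most one anchor, it creates no twins. Thus (C3) is preserved for the other seals, and it holds for $D$ by (B) and $(\dagger)$, or vacuously in case (A).

Over $p_j$, the seal $D$ satisfies (E2). The remaining instances of (E1)--(E6) follow from $p\le p_j$.
\end{proof}

We do not have $q\le p$, since $D\subseteq a$. The claim is nevertheless enough to conclude that $q\Vdash D\subseteq\dot Z$.

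\subsection{The exceptional sets}
Working in $q$, define
\begin{align*}
N&=\{u\in a\cap[\delta,\sup D):u\text{ is tied to }D\},\\
Q&=\{u\in N:u\text{ is a twin above $\delta$ of almost all }d\in D\},\\
S&=\{\eta\in a:\eta\in\Tr(\delta,d)\text{ for almost all }d\in D\}.
\end{align*}
Each member of $N$ is adjacent to almost all $d\in D$, and $N\cap T_D=Y_D\setminus\delta$. The set $S$ is finite, because $\rho(\delta,d)$ is eventually constant on $D$.

For $\eta\in S$, let $L(\eta,m)$ be the set of $u\in a$ such that
\[
u\in K(\eta,d,m)\text{ and }\tau(\eta,u)=\tau(\eta,d)\quad\text{for almost all }d\in D.
\]
These sets increase with $m$. If one of them is nonempty, then $\tau(\eta,d)$ is eventually equal to a fixed gauge, which we call $\tau_\eta$. Otherwise put $\tau_\eta=0$. Finally, set
\[
\psi=\max_{\eta\in S}\tau_\eta,\qquad
W_m=\Bigl(Q\cup(N\cap T_D)\cup\bigcup_{\eta\in S}L(\eta,m)\Bigr)\setminus D,
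\]
and let $\Gamma$ be the restriction of $E$ to $N\setminus Q$. The sets $W_m$ and the vertices of $\Gamma$ lie in $a\cap[\delta,\varepsilon)$.

\begin{claim}
$q$ forces that each $W_m$ is $\delta$-light and that $\Gamma$ is $\delta$-sparse.
\end{claim}

\begin{proof}
By (E2), it suffices to consider the seals of $q$. The seal $D$ is disjoint from $W_m$, and it is disjoint from $N$ because it is independent. So let $D'$ be a seal of $p$ with $\lambda_{D'}<\delta$. We may assume $\sup D'>\delta$, as otherwise it meets none of the sets in question.

For $\eta\in S$ we have $\eta\ge\delta$. By (C4) and the choice of the gauges $\varphi_i$, the sets $K(\eta,d,m)\cap D'$ have a fixed finite size for almost all $d\in D$. Any finite subset of $L(\eta,m)\cap D'$ is contained in almost all of them. Hence $L(\eta,m)\cap D'$ is finite.

Suppose first that only finitely many $d\in D$ are anchors of $D'$. Then almost all $d\in D$ have a fixed finite number of neighbors in $D'\cap d$. The same argument shows that $N\cap D'$ is finite, and both assertions follow for $D'$.

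Suppose instead that almost all $d\in D$ are anchors of $D'$. Then $Q\cap D'=\emptyset$, by (C3) for $D'$. If $T_D\cap D'$ were infinite, we would be in case (B), and $y$ would be an anchor of $D'$. This would make $y$ a twin above $\delta$ of almost all $d\in D$, contrary to (C3) for $D$. Thus $W_m\cap D'$ is finite.

It remains to consider a vertex $u\in N\setminus Q$ with infinitely many $\Gamma$-neighbors in $D'$. If $u\ge\sup D'$, then $u$ is an anchor of $D'$ adjacent to almost all $d\in D$, which puts $u$ in $Q$. So $u<\sup D'$, and $u\in a_{D'}$ by (C1). Since $u$ is adjacent to an anchor of $D'$, clause (C2) gives $u\in T_{D'}$. Therefore $u\in Y_{D'}$, as required.
\end{proof}

\subsection{The three kinds of excuses}
Let $G$ be any generic filter containing $q$, and let $x\in(\lambda,\delta)$ have no neighbor in $Z=\dot Z^G$. Then $x\notin a$, and $x$ has no neighbor in $D$. By (E6), it is excused from $D$. Note that every member of $a$ that is at least $x$ is at least $\delta$.

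\emph{Case (X3).} Let $u<v$ be the two neighbors. Then $u<\sup D$, so $u\in N$ by (C1). If $v$ is an anchor of $D$, then $u\in N\cap T_D$ by (C2), and conclusion (1) of Proposition \ref{seal} holds. Otherwise $v\in N$ as well. Then either one of $u,v$ is in $Q$, giving (1), or $\{u,v\}\in\Gamma$, giving (2).

\emph{Case (X2).} The neighbor $u$ is tied to $D$. It is not an anchor of $D$, by (C3) and $x>\lambda_D$. Hence $u\in N$. Twins in $a$ are already twins in $q$, and therefore in $p$. By $(\dagger)$ and the thinning of $D$, we get $u\in Q$, so (1) holds.

\emph{Case (X1).} Let $u$ be the neighbor. Since $\Tr(x,u)$ is finite, a single $\eta$ blocks $\{u,d\}$ at $x$ for infinitely many $d\in D$. Put $m=\tau(\eta,u)(x)$, and note that $\eta\ge x>\lambda_D$. If $u\ge\sup D$, then $K(\eta,u,m)\cap D$ is infinite, contrary to (C4). So $u<\sup D$, and for infinitely many $d\in D$,
\[
u\in K(\eta,d,m),\qquad\tau(\eta,u)=\tau(\eta,d),\qquad\eta\in\Tr(x,d).
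\]
If $\eta\notin a$, then (E3) over $q$ gives $u\in Y_D$. Hence $u\in N\cap T_D$, and (1) holds.

If $\eta\in a$, then $u\in a$ by (E1). Moreover $\eta\ge\delta$, and Lemma \ref{walks}(2) shows that $\eta\in\Tr(\delta,d)$ for these $d$. By the thinning of $D$, we have $\eta\in S$ and $u\in L(\eta,m)$, with $m=\tau_\eta(x)\le\psi(x)$. As $u\notin D$, it follows that $u\in W_{\psi(x)}$. This completes the proof of Proposition \ref{seal}.\qed

\section{Bounding the independent sets}\label{sec:proof}

We work in $V[G]$. The following lemma applies Proposition \ref{seal} at two different heights.

\begin{lemma}\label{twice}
Let $\beta$ be $\theta$ or $\theta\cdot\omega_1^2$. There is no independent set $X$ of order type $\beta\cdot\omega_1+\beta$ all of whose subsets of order type $\beta$ are $(\min X)$-suitable.
\end{lemma}

\begin{proof}
Suppose $X$ is such a set. Split it into an initial segment $X_0$ of type $\beta\cdot\omega_1$ and a final segment $Z$ of type $\beta$. Apply Proposition \ref{seal} to $Z$, with $\delta=\sup X_0$ and $\varepsilon=\sup Z$, to obtain $\lambda,\psi,\langle W_m\rangle,\Gamma$.

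The part of $X_0$ above $\lambda$ still has type $\beta\cdot\omega_1$. Let $X'$ consist of its first $\theta$ elements, and let $Z'$ consist of the next $\beta$ elements. Put $\delta'=\sup X'$ and $\varepsilon'=\sup Z'<\delta$. Apply Proposition \ref{seal} again to obtain $\lambda',\psi',\langle W'_m\rangle,\Gamma'$.

Every $W'_l$ lies below $\varepsilon'$, so it is disjoint from every $W_m$. All these sets are $\delta'$-light. Hence the countable graphs
\[
\Gamma_{l,m}=\Gamma\cup\Gamma'\cup\bigl\{\{u',u\}:u'\in W'_l,\ u\in W_m\bigr\}
\]
are $\delta'$-sparse.

Let $x\in X'$ be above $\lambda'$. It lies in both $(\lambda,\delta)$ and $(\lambda',\delta')$, and has no neighbor in $Z\cup Z'$. So either it is adjacent to both ends of an edge of $\Gamma\cup\Gamma'$, or it has a neighbor in each of $W'_{\psi'(x)}$ and $W_{\psi(x)}$. In either case, some edge of $\Gamma_{\psi'(x),\psi(x)}$ consists of upper neighbors of $x$. Coding $(\psi',\psi)$ by a single gauge, we contradict Lemma \ref{request} for $X'$.
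\end{proof}

\begin{corollary}\label{one}
No independent set of order type $\theta\cdot\omega_1^2$ is $1$-covered.
\end{corollary}

\begin{proof}
Suppose $Z$ is such a set, $1$-covered by $\varphi$ and $\langle F_m\rangle$. Let $\varepsilon=\sup Z$ and $F=\bigcup_mF_m$. The set $F$ is countable and $\cf(\varepsilon)=\omega_1$. By Lemma \ref{guard}, there is $\xi<\varepsilon$ above $F\cap\varepsilon$ such that no member of $Z$ is a twin above $\xi$ of a member of $F\setminus\varepsilon$.

Choose $X\subseteq Z\setminus\xi$ of type $\theta\cdot\omega_1+\theta$. By Corollary \ref{two} and the choice of $\xi$, every subset of $X$ of type $\theta$ is $(\min X)$-suitable by clause (B). This contradicts Lemma \ref{twice} with $\beta=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The properties of $\PP$ are given by Lemma \ref{closed} and Corollary \ref{cc}, and part (1) was proved at the beginning of Section \ref{sec:generic}.

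Let $\beta=\theta\cdot\omega_1^2=\omega_1^{\omega+4}$. By Corollary \ref{one}, every independent set of type $\beta$ satisfies clause (A), so it is $\delta$-suitable for every $\delta$. By Lemma \ref{twice}, there is no independent set of type
\[
\beta\cdot\omega_1+\beta=\omega_1^{\omega+5}+\omega_1^{\omega+4}.
\]
This is part (2). Finally, the last three vertices of a clique of type $\omega_1+3$ would violate (1).
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

There remains a gap between the exponent $\omega+2$ in $(*)$ and the exponent $\omega+5$ in Theorem \ref{main}.

\begin{question}
What is the least $\alpha$ for which CH is consistent with $\omega_2\not\to(\alpha,\omega_1+3)^2$?
\end{question}

Prikry's principle from \cite{Prikry} is known to hold in the constructible universe, which suggests the following.

\begin{question}
Does $V=L$ imply that $\omega_2\not\to(\alpha,\omega_1+3)^2$ for some $\alpha<\omega_2$?
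\end{question}

The proof of Lemma \ref{glue} matches the countably many requests of a condition with the countably many possible lengths of a walk. This step has no direct analogue for uncountable conditions.

\begin{question}
Does GCH imply $\omega_3\to(\alpha,\omega_2+n)^2$ for all $\alpha<\omega_3$ and $n<\omega$?
\end{question}

\end{document}
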